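\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\run}[1]{\medskip\noindent{\bf #1.--}}

\begin{document}

\title{Universality of supersymmetry breaking\\ in one-dimensional random Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak scalar potential rounds off the Dyson singularity and removes the delocalization transition of the supersymmetric Hamiltonian $H_{\rm susy}=-\frac{\dd^2}{\dd x^2}+\phi^2+\phi'$. Hagendorf and Texier showed this by solving $H=H_{\rm susy}+\sqrt\sigma\,V$ for two Gaussian white noises. We treat noises of general law that are independent from one unit cell to another, with $\phi$ centred and of strength $g$. The potential $V$ may change sign and may depend on $\phi$. We prove that, as $r=\sqrt\sigma+|E|\to0$, the Lyapunov exponent $\gamma$ and the integrated density of states (IDoS) $N$ satisfy
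\[
\gamma-\I\pi N=\frac{2g}{\kappa-\E\ln|\sqrt\sigma X-E|+\I\pi\,\PP(\sqrt\sigma X<E)}+O(|\ln r|^{-3}).
\]
Here $X$ is the expectation value of $V$ in a localized zero mode, and the constant $\kappa$ depends only on the law of $\phi$. Under Cram\'er's condition the error is a positive power of $r$, so that the formula holds to all orders in $1/\ln r$. The same analysis applies to the random hopping chain with weak diagonal disorder.
\end{abstract}

\section{Introduction}

A symmetry of the disorder can change the spectrum and the localization properties of a one-dimensional system completely. The oldest example is Dyson's chain \cite{Dys}. Its continuum version is $H_{\rm susy}=-\frac{\dd^2}{\dd x^2}+\phi^2+\phi'$. When $\phi$ is a centred Gaussian white noise of strength $g$, one has $N(E)\simeq2g/\ln^2E$ and $\gamma(E)\simeq2g/|\ln E|$ as $E\to0^+$ \cite{BCGL}. Hagendorf and Texier \cite{HT} broke the symmetry and considered
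\begin{equation}\label{H}
\boxed{H=-\frac{\dd^2}{\dd x^2}+\phi(x)^2+\phi'(x)+\sqrt\sigma\,V(x)}
\end{equation}
with $V$ a second Gaussian white noise. From an exact solution they obtained $N(0)\simeq4g/\ln^2\sigma$ and $\gamma(0)\simeq4g/|\ln\sigma|$ as $\sigma\to0$.

Later work went in two directions. The first is the search for solvable models. The Gaussian model belongs to the family of continuum limits of matrix products solved in \cite{CLTT}, and Gaussian $\phi$ with repulsive Poisson impurities was studied in \cite{GTT}.

The second is the rigorous study of general disorder. ({\it i})~Kotowski and Vir\'ag \cite{KV} obtained the leading term of the Dyson singularity for a large class of random hopping chains. ({\it ii})~De~Moor, Sadel and Schulz-Baldes \cite{DSS1,DSS2} obtained the leading terms of $N$ and $\gamma$, with error bounds, for bounded transfer matrices close to a diagonal one. Their error for $\gamma$ is $O((\ln|\ln E|)^3/\ln^2E)$. They require the off-diagonal entries to have fixed signs (the ``rotating'' and ``confined'' types) and leave the other cases open. ({\it iii})~For the positive matrices of the random field Ising chain, where there is no rotation number, the Lyapunov exponent is known to all orders. Giacomin and Greenblatt \cite{GG}, and Collin, Giacomin, Greenblatt and Hu \cite{CGGH}, proved that it is $\kappa_1/(\Gamma+\kappa_2)+O(e^{-\delta\Gamma})$ for off-diagonal entries of size $e^{-\Gamma}$, under density and exponential moment assumptions (see also \cite{Col}).

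A random potential of both signs produces an off-diagonal entry of random sign, so these theorems do not cover (\ref{H}) at $E=0$. Our aim is to find which of the results of \cite{HT} hold for general disorder, and what replaces the others. We obtain one formula for $N$ and $\gamma$ that is uniform in a full neighbourhood of $\sigma=E=0$. Even at $\sigma=0$ it carries the expansions ({\it i}) and ({\it ii}), for independent cells, beyond their leading terms.

After a heuristic motivation we state the result. Section~\ref{s:ric} reduces it to a statement on random M\"obius maps, which is proved in sections~\ref{s:edge} and~\ref{s:match}. Section~\ref{s:spec} gives the consequences for the spectrum and the localization length. Three auxiliary estimates are proved in the appendices.

\subsection{A motivation: the energy shift of a localized zero mode}

The low-lying states of $H_{\rm susy}$ are, roughly, pieces of the zero mode $\psi_0(x)=\exp\int_0^x\phi$, each concentrated near one high peak. In the language of diffusion in the force field $\phi$, these peaks are the deep traps. A trap with absorption rate $\sqrt\sigma V$ loses or gains particles at the rate $\sqrt\sigma X$, where
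\begin{equation}\label{X}
X=\frac{\int V\psi_0^2}{\int\psi_0^2}.
\end{equation}
This is also the first-order shift of the energy. There are about $2g/\ln^2\sqrt\sigma$ states per unit length whose unperturbed energy is negligible compared with the shift. One therefore expects $N(E)\simeq8g\,\PP(\sqrt\sigma X<E)/\ln^2\sigma$. This argument is only a guide and is not used in the proof.

\subsection{Model and result}

\run{The disorder}
Cut the line into unit cells. In a cell, with $x\in[0,1]$ measured from its left end, put
\[
\Phi(x)=\int_0^x\phi,\quad a(x)=\int_0^xe^{-2\Phi},\quad b(x)=\int_0^xe^{2\Phi}V,\quad c(x)=\int_0^xe^{2\Phi},
\]
and let $\xi=2\Phi(1)$ and $W=\sup_{[0,1]}\max(e^{2|\Phi|},|b|)$. The equation $H\psi=E\psi$ involves only the real functions $\Phi$ and $b$ (section~\ref{s:ric}), which need only be right-continuous with left limits. We assume:
\begin{itemize}
\item[(H1)] The cells are independent and identically distributed, and $\E W^2<\infty$.
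\item[(H2)] $\E\,\Phi(1)=0$ and $g=\E\,\Phi(1)^2>0$.
\item[(H3)] There are no real constants $\lambda,v$ with $b(1)-\lambda c(1)=v(e^\xi-1)$ almost surely.
\end{itemize}
Condition (H3) excludes degenerate cases such as a constant $V$. It holds whenever $b(1)$ is not determined by $\phi$, and it is not needed if $\sigma=0$. For the sharper error bound we use Cram\'er's condition
\begin{itemize}
\item[(C)] $\limsup_{|\theta|\to\infty}|\E e^{\I\theta\xi}|<1$.
\end{itemize}

Bounded alloy-type disorder satisfies (H1). So does any pair of L\'evy noises $(\phi,V)=(\Phi',K')$, correlated or not, with $\E e^{4|\Phi(1)|}+\E K(1)^2<\infty$. In that case $b$ is the It\^o integral $\int e^{2\Phi(x-)}\dd K(x)$, and $\E W^2<\infty$ follows from Doob's inequality. Two independent Brownian motions give the model of \cite{HT}.

\run{The environment seen from a peak}
Take independent cells $1,2,\dots$ and put $S_n=\xi_1+\dots+\xi_n$. Let $\tau$ be the first $n$ with $S_n<0$. Let $S_+$ be the first nonnegative value among $S_1,S_2,\dots$, and put $m=\E S_+$ and $m_2=\E S_+^2$. Write $\PP^\uparrow$ for the law of the cells conditioned on $\tau=\infty$, defined in (\ref{doob}) below.

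Place cells $1,2,\dots$ drawn from $\PP^\uparrow$ on $[-1,0],[-2,-1],\dots$ Fill the positive half-line with independent copies of the block (cell $\tau$, \dots, cell $1$), read from left to right. In this environment the maximum of $\psi_0$ over the integers is at the origin. It is Golosov's infinite valley \cite{Gol}, with one side built by Tanaka's construction \cite{Tan}. For a quantity $f$ attached to each cell, define
\begin{equation}\label{Z}
Z[f]=\sum_{n\in\mathbb Z}\psi_0(n)^2f_{[n,n+1]} .
\end{equation}
We shall see that this converges almost surely if $|f|\le W$. The precise meaning of (\ref{X}) is $X=Z[b(1)]/Z[c(1)]$. Finally let
\[
\kappa=k(\phi)+k(-\phi),\qquad k(\phi)=\frac{m_2}{2m}-\E\ln Z[c(1)] .
\]

\begin{theorem}\label{main}
Assume (H1)--(H3). For $\sigma\ge0$ and real $E$, not both zero, put
\[
r=\sqrt\sigma+|E|,\qquad F=\PP(\sqrt\sigma X<E),\qquad \cL=\kappa-\E\ln|\sqrt\sigma X-E| .
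\]
Then, uniformly as $r\to0$, we have $\cL=\ln(1/r)+O(1)$ and
\begin{equation}\label{result}
\boxed{\gamma(E)-\I\pi N(E)=\frac{2g}{\cL+\I\pi F}+O(|\ln r|^{-3})}
\end{equation}
If (C) also holds, the error is $O(r^\delta)$ for some $\delta>0$.
\end{theorem}

Throughout, $C$ and $\delta$ are positive constants that may change from line to line. We write $\HH=\{\mathrm{Re}\,w\ge0\}$ and $\HH^\circ$ for its interior. Logarithms on $\HH$ are principal.

\section{Riccati variable}\label{s:ric}

We give the Riccati variable a complex initial value. It then stays in a half-plane, and one logarithm measures both the growth of the solution and its number of nodes. Complex Riccati variables were used for the Dyson singularity in \cite{Zim}, and were suggested in \cite{DSS2} as a route to a rigorous treatment.

\subsection{Random matrices close to a diagonal one}

Suppose that each of a sequence of i.i.d.\ cells carries variables $(\xi,A,B,W)$ and, for each small $\rho=e^{-\Gamma}$, a $2\times2$ matrix $M$. We allow $A$, $B$ and $M$ to depend on a parameter in a compact set, with $A$ and $B$ continuous in it. All bounds are uniform in this parameter. Put
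\[
Tw=\frac{M_{11}w+M_{12}}{M_{21}w+M_{22}},\qquad J_0(w)=\ln(e^{\xi/2}+e^{-\xi/2}w)-\ln(1+w),
\]
and let $J(w)$ be a logarithm of $(M_{21}w+M_{22})(1+Tw)/(1+w)$. Our assumptions are the following.
\begin{itemize}
\item[(M1)] $\xi$ is real and centred, with $s^2=\E\xi^2>0$. Also $A,B\in\HH$ and $e^{|\xi|},|A|,|B|\le W$, where $\E W^{2\alpha}<\infty$ for some $\alpha\in(0,1]$.
\item[(M2)] For each value of the parameter, neither $v\mapsto e^{-\xi}(v+B)$ nor $v\mapsto e^{\xi}(v+A)$ has a nonrandom fixed point in $\mathbb C$.
\item[(M3)] $T$ maps $\HH^\circ$ into itself. On the event $\cG=\{W\le\rho^{-1/16}\}$,
\begin{equation}\label{M}
M=\begin{pmatrix}e^{-\xi/2}&0\\0&e^{\xi/2}\end{pmatrix}
\begin{pmatrix}1+O(\rho W^2)&\rho B+O(\rho^2W^2)\\ \rho A+O(\rho^2W^2)&1+O(\rho W^2)\end{pmatrix}.
\end{equation}
This gives $e^{J-J_0}=1+O(\rho W^3)$ on $\HH^\circ$. On $\cG$ the branch is the one with $J-J_0=O(\rho W^3)$.
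\item[(M4)] $\E[\sup_{\HH^\circ}|J|\,;\cG^c]=O(\rho^\delta)$.
\end{itemize}
Let $w_0=1$ and $w_k=T_kw_{k-1}$, and let $\Omega$ be any limit point of $\frac1n\E\sum_{k=1}^nJ_k(w_{k-1})$. The sum (\ref{Z}) involves only $(\xi,f)$, so we can define
\[
\kappa_B=\E\ln Z[B]-\frac{m_2}{2m}.
\]
Define $\kappa_A$ in the same way, with $(-\xi,A)$ in place of $(\xi,B)$.

\begin{theorem}\label{mat}
Under (M1)--(M4), the numbers $\kappa_A$ and $\kappa_B$ are bounded, and
\begin{equation}\label{Om}
\boxed{\Omega=\frac{s^2}{2\Lambda}+O(\Gamma^{-3}),\qquad\Lambda=2\Gamma-\kappa_A-\kappa_B}
\end{equation}
If (C) also holds, the error is $O(\rho^\delta)$.
\end{theorem}

\subsection{Transfer across one cell}

We now deduce Theorem~\ref{main} from Theorem~\ref{mat}. In a cell, write $\psi=e^\Phi u$ and $\chi=\psi'-\phi\psi=e^{-\Phi}p$, and put $\beta=\sqrt\sigma\,b-Ec$. Then $H\psi=E\psi$ reads $\dd u=p\,\dd a$, $\dd p=u\,\dd\beta$. With $y=(p-\beta u)/(rW)$ this becomes
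\begin{equation}\label{ode}
\dd\binom uy=\begin{pmatrix}\beta&rW\\-\beta^2/(rW)&-\beta\end{pmatrix}\binom uy\dd a .
\end{equation}
This ordinary differential equation defines the solutions when the noises are singular. As usual, $\gamma$ is the Lyapunov exponent of the transfer matrices of $(\psi,\chi)$. The IDoS $N$ is the mean number of zeros per unit length of a real solution.

Since $|\beta|\le rW$ and $a\le W$, the norm of the matrix in (\ref{ode}) has integral at most $2rW^2$. If $rW^2\le1$, iteration of (\ref{ode}) gives
\begin{align*}
u(1)&=[1+O(rW^2)]\,u(0)+[a(1)+O(rW^3)]\,p(0),\\
p(1)&=[\beta(1)+O(r^2W^3)]\,u(0)+[1+O(rW^2)]\,p(0).
\end{align*}
Take $\rho=\sqrt r$, and let $M$ be the transfer matrix of $(\I\chi/\rho,\psi)$. It has the form (\ref{M}) with
\[
A=-\I a(1),\qquad B=\I\beta(1)/r .
\]
The compact parameter is $(\sqrt\sigma/r,E/r)$, and (M1) holds with $s^2=4g$. A fixed point in (M2) would mean $B=v(e^\xi-1)$ or $A=v(e^{-\xi}-1)$. For $B$ with $\sigma>0$, this is excluded by (H3). In the other cases it is excluded because $a(1),c(1)>0$ while $\xi$ takes both signs.

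The Riccati variable is $w=\I\chi/(\rho\psi)$. It lies in $\HH^\circ$ exactly when the conserved Wronskian $\mathrm{Im}(p\bar u)$ is negative. Hence $T$ preserves $\HH^\circ$, and for such solutions $u$ never vanishes and $\arg u$ decreases. With $u(0)=1$, and $\ln u$ continuous in $x$, set
\[
J(w)=\xi/2+\ln u(1)+\ln(1+Tw)-\ln(1+w).
\]
This is the branch required by (M3). Indeed, if we replace $(a,\beta)$ by $(\theta a,\theta\beta)$, then $J$ is continuous in $\theta\in[0,1]$ and equals $J_0$ at $\theta=0$.

To check (M4), note that $|1+w|$ is comparable to $1+|w|$ on $\HH$ and that $\det M=1$. Thus $|\mathrm{Re}\,J|\le C+\ln\|M\|\le C(\Gamma+\ln W+rW^2)$. Each decrease of $\arg u$ by $\pi$ produces a zero of the real solution $\mathrm{Im}\,u$. Between consecutive zeros the polar angle of $\mathrm{Im}(u,y)$ turns by $\pi$, and its total variation is at most $2rW^2$. So $|\mathrm{Im}\,J|\le C+2rW^2$, and (M4) follows from $\E W^2<\infty$.

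Starting from $(\psi,\chi/\rho)=(1,-\I)$, the sum of the $J_k$ is $\ln\psi(n)+\ln(1+w_n)-\ln2$. Up to bounded terms, its real part is $\ln\|M_n\cdots M_1\|$ and its imaginary part is $-\pi$ times the number of zeros of $\mathrm{Im}\,\psi$. Therefore $\Omega=\gamma-\I\pi N$.

Finally, $Z[B]=\I(\sqrt\sigma X-E)\,Z[c(1)]/r$, and this is almost surely nonzero (section~\ref{s:edge}). The change $\phi\to-\phi$ exchanges $a$ and $c$. Hence
\[
\kappa_B=\E\ln|\sqrt\sigma X-E|-\ln r-k(\phi)+\tfrac{\I\pi}2(1-2F),\qquad \kappa_A=-k(-\phi)-\tfrac{\I\pi}2 .
\]
Thus $\Lambda=\cL+\I\pi F$, and Theorem~\ref{main} follows from Theorem~\ref{mat}.

\section{The edge problem}\label{s:edge}

For $\rho\ll|w|\ll1/\rho$, the variable $\ln w$ is close to a random walk with real steps $-\xi$. Near the edge $|w|\sim\rho$, the variable $v=w/\rho$ follows the affine recursion $v\mapsto e^{-\xi}(v+B)$. The separation into two edge problems goes back to Derrida and Hilhorst \cite{DH}. In \cite{GG,CGGH} it serves to approximate the stationary distribution. We use it instead to build a function whose increments cancel the dependence of $\E J(w)$ on $w$. (A leading-order correction of this kind appears in \cite{DSS2}.) No estimate of the stationary distribution is then needed.

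Put $d(v,v')=|v-v'|/(1+\min(|v|,|v'|))$.

\begin{lemma}\label{edge}
Under (M1) and (M2), there is a function $h=h_B$ on $\HH$ such that:
\begin{itemize}
\item[(a)] $|h(v)-h(v')|\le C\ln^2(3+|v|)\,d(v,v')^\delta$;
\item[(b)] $\kappa_B$ and $P(v)=h(v)-(\ln(1+v)-\kappa_B)^2$ are bounded, and $P(v)=O(|v|^{-\delta})$ under (C);
\item[(c)] $\E\,h(e^{-\xi}(v+B))=h(v)+s^2$;
\item[(d)] $|\E[\xi P(e^{-\xi}v)]|\le C/\ln|v|$ for $|v|\ge3$.
\end{itemize}
\end{lemma}

The proof occupies the rest of this section.

\subsection{Ladder variables}

We recall some classical facts about centred random walks (see \cite[Ch.~XII and XVIII]{Fel} and \cite{BD}). Let $U$ and $U_-$ be the renewal measures of $S_+$ and $-S_\tau$. Both give bounded mass to unit intervals. Put $R(x)=U_-[0,x]$. The walk started at $x\ge0$ and killed on becoming negative has mean occupation measure
\begin{equation}\label{green}
G(x,\dd y)=\int_{[0,x]}U_-(\dd u)\,U(\dd y-x+u).
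\end{equation}
For a function $f$ of the first $n$ cells, the conditioned law is given by
\begin{equation}\label{doob}
\E^\uparrow f=\E[f\,R(S_n)\,;n<\tau].
\end{equation}
Moreover $\PP(S_+>y)=\int U_-(\dd u)\,\PP(\xi>y+u)\le Ce^{-2\alpha y}$, and
\begin{equation}\label{WH}
1-\E e^{\I\theta\xi}=(1-\E e^{\I\theta S_+})(1-\E e^{\I\theta S_\tau}).
\end{equation}

By (\ref{green}), $\sup_x\int G(x,\dd y)e^{-\theta y}\le C\theta^{-2}$ for $0<\theta\le1$. Define
\[
D_n=\sum_{k=1}^nB_ke^{-S_k},\qquad D=\sum_{k=1}^\tau W_k^2e^{-S_{k-1}},\qquad\Sigma_\theta=\sum_{k=1}^\tau W_k^\alpha e^{-\theta S_{k-1}} .
\]
Then $1\le e^{-S_\tau}\le D$, and $|D_n|\le D$ for $n\le\tau$. We have
\begin{equation}\label{mom}
\E D^\alpha<\infty,\qquad\E\Sigma_\theta^2\le C\theta^{-4}.
\end{equation}
The first bound follows from the subadditivity of $x^\alpha$. For the second, expand the square and apply the Markov property at the smaller index.

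\subsection{Construction of the function $h$}

Let $Y$ be the contribution of the positive half-line to $Z[B]$, so that $Z[B]=Y+D_\infty$ with $D_\infty$ taken under $\PP^\uparrow$. The variable $Y$ lies in $\HH$ and is independent of the cells $1,2,\dots$ By construction it has the same law as $e^{S_\tau}(Y+D_\tau)$. Appendix~\ref{a:reg} shows that
\begin{equation}\label{reg}
\E|Y|^\alpha\le C,\qquad\sup_{v\in\mathbb C}\PP(|Y-v|\le u)\le Cu^\delta .
\end{equation}
Since $(1+|v|)/|v+Y|\le1+(1+|Y|)/|v+Y|$, we can fix $\eta\in(0,\alpha/4]$ such that $\E|v+Y|^{-2\eta}\le C(1+|v|)^{-2\eta}$. On $\HH\setminus\{0\}$ we have $|\ln x-\ln x'|\le C|x-x'|^\eta/\min(|x|,|x'|)^\eta$. With $\ell(v)=\E\ln(v+Y)$, it follows that on $\HH$
\begin{equation}\label{ell}
\E|\ln(v+Y)-\ln(v'+Y)|\le C\,d(v,v')^\eta,\qquad|\ell(v)-\ln v|\le C|v|^{-\eta}.
\end{equation}

The sequence $Y_n=e^{S_n}(Y+D_n)$ obeys the dual recursion $Y_n=B_n+e^{\xi_n}Y_{n-1}$. As $Y_\tau$ and $Y_0$ have the same law, the measure $\nu=\E\sum_{0\le n<\tau}\delta_{Y_n}$ is invariant for this recursion. It is the infinite invariant measure of \cite{BBE}, which was analysed by ladder methods for positive $B$ in \cite{CGGH}. Following a device familiar for finite stationary measures \cite{BQ}, we take its logarithmic potential:
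\begin{equation}\label{h0}
h_0(v)=\int[\ln(v+y)-\ln y]\,\nu(\dd y)=\E\sum_{0\le n<\tau}\big[\ell(ve^{-S_n}+D_n)-\ell(D_n)\big].
\end{equation}
By (\ref{ell}), the integral converges absolutely and is $O(|v|^\eta)$. So $h_0$ is holomorphic in $\HH^\circ$. We shall take $h=2mh_0+\text{const}$.

\run{Proof of (a)}
The inequality $1+|x|\le(1+|z|)(1+|x+z|)$ gives
\begin{equation}\label{dist}
d(x+z,x'+z)\le(1+|z|)\,d(x,x'),\qquad d(x+z,x)\le\frac{|z|(1+|z|)}{1+|x|}.
\end{equation}
For $S\ge0$ we also have $d(ve^{-S},v'e^{-S})\le d(v,v')\min(1,(1+|v|)e^{-S})$. Hence, for $0<\theta\le\eta$,
\[
|h_0(v)-h_0(v')|\le C\,d(v,v')^\eta(1+|v|)^\theta\,\E[D^\eta\Sigma_\theta]\le C\,d(v,v')^\eta(1+|v|)^\theta\theta^{-2}.
\]
Now choose $\theta=\eta/\ln(3+|v|)$.

\subsection{Behaviour far from the edge}

Consider functions $f:\mathbb R\to\mathbb C$ with an asymptote $f^1x+f^0$ at $+\infty$. Let $\|f\|$ be the least constant such that $|f^1|+|f^0|\le\|f\|$ and
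\[
|f(x)-(f^1x+f^0)\mathbf 1_{x\ge0}|\le\|f\|e^{-\eta|x|/2},\qquad|f(x)-f(x')|\le\|f\|\,|x-x'|^{\eta/2}\quad(|x-x'|\le1).
\]
Appendix~\ref{a:ren} proves that for all real $t$, with $t_+=\max(t,0)$,
\begin{equation}\label{ren}
\int f(t-y)\,U(\dd y)=Q_f(t_+)+O(\|f\|),\qquad Q_f(t)=\frac1m\Big[\frac{f^1}2t^2+\Big(f^0+\frac{m_2f^1}{2m}\Big)t\Big].
\end{equation}
It also proves that, under (C), the integral equals $Q_f(t)+c_f+O(\|f\|e^{-\delta t})$, with $|c_f|\le C\|f\|$, for any sufficiently small $\delta$.

\run{Proof of (b)}
Write $v=\omega e^t$ with $|\omega|=1$ and $t\ge0$. For $n<\tau$ put $\ell_n(x)=\ell(\omega e^x+D_n)-\ell(D_n)$. Let $f_0=\ell_0$ and $f_k=\ell_k-\ell_{k-1}$. The Markov property at time $k$ turns (\ref{h0}) into
\begin{equation}\label{tele}
h_0(\omega e^t)=\E\sum_{0\le k<\tau}\int G(S_k,\dd y)\,f_k(t-y).
\end{equation}
The bound (\ref{sum}) below justifies the exchange of sums.

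By (\ref{ell}) and (\ref{dist}), the function $\ell_n$ has the asymptote $x+\ln\omega-\ell(D_n)$. It satisfies the three bounds defining $\|\cdot\|$ with constant $CD^{2\eta}$ and with $\eta$ in place of $\eta/2$. Also $\|f_0\|\le C$. For $k\ge1$ we get $f_k^1=0$ and $f_k^0=\ell(D_{k-1})-\ell(D_k)$. In addition, (\ref{ell}) gives $\sup|f_k|\le C(W_ke^{-S_k})^\eta$. The geometric mean of the two estimates is
\[
\|f_k\|\le CD^\eta(W_ke^{-S_k})^{\eta/2}.
\]
These bounds are summable with room to spare, since by (\ref{mom})
\begin{equation}\label{sum}
\E\sum_{1\le k<\tau}D^\eta(W_ke^{-S_k})^{\eta/2}\,e^{\eta S_k/4}\le\E[D^\eta\Sigma_{\eta/4}]<\infty .
\end{equation}
By (\ref{doob}) this also gives $\E^\uparrow\sum_k(W_ke^{-S_k})^{\eta/2}<\infty$. So $D_\infty$ exists and has a bounded moment of order $\eta/2$. With (\ref{reg}), we see that $Z[B]\ne0$ almost surely and that $\E|\ln Z[B]|\le C$.

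For $k\ge1$, equations (\ref{green}) and (\ref{ren}) give
\[
\int G(x,\dd y)f_k(t-y)=\frac tm\,f_k^0R(x)+O\big(\|f_k\|(1+x)^2\big).
\]
The remainders at $x=S_k$ are summable by (\ref{sum}). By (\ref{doob}), the main terms telescope:
\[
\E\sum_{1\le k<\tau}f_k^0R(S_k)=\sum_{k\ge1}\E^\uparrow[\ell(D_{k-1})-\ell(D_k)]=\ell(0)-\E\ln Z[B].
\]
This is how the whole environment of the peak enters the result. Adding the term $k=0$, we find
\[
2mh_0(v)=t^2+2t(\ln\omega-\kappa_B)+O(1)=(\ln v-\kappa_B)^2+O(1).
\]
On $\HH\setminus\{0\}$ we have
\begin{equation}\label{logs}
(\ln(1+v)-\kappa_B)^2-(\ln v-\kappa_B)^2=O(|v|^{-\eta}).
\end{equation}
Since $h_0$ is bounded for $|v|\le1$, it follows that $P$ is bounded.

Under (C), take $\delta\le\eta/8$. Each remainder above is then independent of $t$ up to an error $O(\|f_k\|(1+x)e^{\delta x-\delta t})$. These errors are again summable by (\ref{sum}). Hence
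\[
2mh_0(v)-(\ln v-\kappa_B)^2=c_*(\omega)+O(|v|^{-\delta}),
\]
uniformly in $\omega$. The function $c_*(v/|v|)$ is a locally uniform limit of dilates of the left side. It is thus holomorphic in $\HH^\circ$ and continuous on $\HH\setminus\{0\}$. Being constant on rays, it is constant. We take $h=2mh_0-c_*$ under (C), and $h=2mh_0$ otherwise.

\run{Proof of (c) and (d)}
From (\ref{h0}),
\[
h_0(e^{-\xi}(v+B))-h_0(e^{-\xi}B)=\int[\ln(v+B+e^\xi y)-\ln(B+e^\xi y)]\,\nu(\dd y).
\]
By the invariance of $\nu$, the mean of the right side is $h_0(v)$. So (c) holds with some constant $c_0$ in place of $s^2$.

Let $\varphi(t)=P(\omega e^t)$. We have $d(e^{-\xi}v,e^{-\xi}(v+B))\le2W^3/|v|$. Using (a), which was proved with exponent $\eta$, and (\ref{logs}), we obtain
\[
\E\varphi(t-\xi)-\varphi(t)=c_0-s^2+O(e^{-\delta t}),\qquad t\ge0 .
\]
Iterating $n$ times and letting $t\to\infty$ gives $n|c_0-s^2|\le2\sup|\varphi|$ for every $n$. Thus $c_0=s^2$. Lemma~\ref{grad} of appendix~\ref{a:grad} now applies to $\varphi$ and gives (d). \qed

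\section{Matching the two edges}\label{s:match}

We now prove Theorem~\ref{mat}. Let $h_B,P_B$ be given by Lemma~\ref{edge}, and let $h_A,P_A$ be their analogues for $(-\xi,A)$. Define
\begin{align*}
\Psi_-(w)&=h_B(w/\rho)-2\Lambda\ln(1+w),\\
\Psi_+(w)&=h_A(1/(\rho w))-2\Lambda\ln(1+1/w)+\Lambda(\kappa_A-\kappa_B).
\end{align*}
The value of $\Lambda$ is the one for which these two functions match. Indeed,
\[
(\ln w+\Gamma-\kappa_B)^2-(\ln w-\Gamma+\kappa_A)^2=\Lambda(2\ln w+\kappa_A-\kappa_B),
\]
so that
\begin{equation}\label{diff}
(\Psi_--\Psi_+)(w)=P_B(w/\rho)-P_A(1/(\rho w))+O(\rho^\delta)\qquad\text{for }\rho^{3/4}\le|w|\le\rho^{-3/4}.
\end{equation}
For a function $\Psi$ on $\HH^\circ$, put
\[
\mathcal D\Psi(w)=\E\big[\Psi(Tw)-\Psi(w)+2\Lambda J(w)\,;\cG\big].
\]

\run{One edge}
Let $|w|\le\rho^{-1/2}$, $v=w/\rho$ and $v'=e^{-\xi}(v+B)$. Note that $1+|v|\le2W(1+|v'|)$. On $\cG$, (\ref{M}) gives
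\[
\frac{Tw}\rho=\frac{v'+O(\rho W^3(1+|v|))}{1+O(\rho^{1/2}W)}=v'+O\big(\rho^{1/4}(1+|v'|)\big).
\]
In particular,
\begin{equation}\label{free}
Tw=e^{-\xi}w\,(1+O(\rho^{1/4}))+O(\rho W^2),
\end{equation}
and therefore $J(w)=\xi/2+\ln(1+Tw)-\ln(1+w)+O(\rho^{1/4})$. By Lemma~\ref{edge}(a),
\[
\Psi_-(Tw)-\Psi_-(w)+2\Lambda J(w)=h_B(v')-h_B(v)+\Lambda\xi+O(\rho^\delta).
\]
The explicit terms on the right are $O((\Gamma+\ln W)^2)$, so their mean over $\cG^c$ is $O(\rho^\delta)$. Lemma~\ref{edge}(c) then gives the first of the estimates
\begin{equation}\label{two}
\mathcal D\Psi_-=s^2+O(\rho^\delta)\ \text{ for }|w|\le\rho^{-1/2},\qquad
\mathcal D\Psi_+=s^2+O(\rho^\delta)\ \text{ for }|w|\ge\rho^{1/2}.
\end{equation}
The second follows from the symmetry $w\to1/w$, $\xi\to-\xi$, $A\leftrightarrow B$, which preserves $J_0$ and the form (\ref{M}).

\run{Interpolation}
Fix a smooth function $\vartheta$, with values in $[0,1]$, equal to $1$ on $(-\infty,-\frac14]$ and to $0$ on $[\frac14,\infty)$. Let
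\[
\Theta(w)=\vartheta(\ln|w|/\Gamma),\qquad\Psi=\Theta\Psi_-+(1-\Theta)\Psi_+ .
\]
Then $|\Psi|\le C\Gamma^2$ on all of $\HH^\circ$.

If $|w|\le\rho^{1/2}$, then $|Tw|\le\rho^{1/4}$ on $\cG$ by (\ref{free}). Hence $\mathcal D\Psi=\mathcal D\Psi_-$ there. In the same way $\mathcal D\Psi=\mathcal D\Psi_+$ for $|w|\ge\rho^{-1/2}$. In the remaining region both estimates (\ref{two}) hold, and
\[
\mathcal D\Psi(w)=s^2+O(\rho^\delta)+\E\big[(\Theta(Tw)-\Theta(w))\,(\Psi_--\Psi_+)(Tw)\,;\cG\big].
\]
There $Tw=e^{-\xi}w(1+O(\rho^{1/4}))$ on $\cG$. By Lemma~\ref{edge}(a), we may replace $Tw$ by $e^{-\xi}w$ at a cost $O(\rho^\delta)$.

Under (C), the last expectation is then $O(\rho^\delta)$, by (\ref{diff}) and Lemma~\ref{edge}(b). Without (C), Taylor's formula and the boundedness of $P_A$ and $P_B$ show that it equals
\[
-\frac{\vartheta'(\ln|w|/\Gamma)}\Gamma\;\E\Big[\xi\Big(P_B(e^{-\xi}w/\rho)-P_A(e^\xi/(\rho w))\Big)\Big]+O(\Gamma^{-2}).
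\]
This is $O(\Gamma^{-2})$ by Lemma~\ref{edge}(d), since $|w/\rho|$ and $1/|\rho w|$ are at least $e^{\Gamma/2}$.

\run{Summation along the chain}
By (M4) and the bound on $\Psi$, the event $\cG^c$ contributes $O(\rho^\delta)$. We have shown that, uniformly in $w\in\HH^\circ$,
\begin{equation}\label{key}
\boxed{\E\big[\Psi(Tw)-\Psi(w)+2\Lambda J(w)\big]=s^2+O(\Gamma^{-2})}
\end{equation}
with error $O(\rho^\delta)$ under (C). Put $w=w_{k-1}$, take expectations and average over $k=1,\dots,n$. The terms in $\Psi$ telescope, and they vanish as $n\to\infty$ because $\Psi$ is bounded. Dividing by $2\Lambda=4\Gamma+O(1)$ gives (\ref{Om}). This proves Theorem~\ref{mat}, and hence Theorem~\ref{main}. \qed

\section{Spectral and localization properties}\label{s:spec}

\subsection{Density of states and Lyapunov exponent}

Up to the errors stated in Theorem~\ref{main},
\begin{equation}\label{Ng}
\boxed{N(E)\simeq\frac{2gF}{\cL^2+\pi^2F^2},\qquad\gamma(E)\simeq\frac{2g\cL}{\cL^2+\pi^2F^2}}
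\end{equation}

\run{Band center}
For fixed $\lambda$ and $\sigma\to0$, under (H1)--(H3) alone,
\[
N(\lambda\sqrt\sigma)=\frac{8g\,\PP(X<\lambda)}{\ln^2\sigma}+O(|\ln\sigma|^{-3}),\qquad
\gamma(\lambda\sqrt\sigma)=\frac{4g}{\ln\frac1\sigma+2\kappa-2\E\ln|X-\lambda|}+O(|\ln\sigma|^{-3}).
\]
The leading term of $\gamma$ found in \cite{HT} is therefore universal. The shape of the rounded Dyson peak is the law of $X$, and it depends on the disorder. For example, it is supported in $[-1,1]$ if $|V|\le1$, whereas it has exponential tails in the Gaussian case below.

\run{Symmetric potentials}
If $(\phi,V)$ and $(\phi,-V)$ have the same law, then $F=\frac12$ at $E=0$. The value $N(0)\simeq4g/\ln^2\sigma$ of \cite{HT} is then universal too. Eliminating $\cL$ from (\ref{Ng}) gives, under (C),
\begin{equation}\label{circle}
\boxed{\gamma(0)^2+\pi^2N(0)^2=4g\,N(0)+O(\sigma^\delta)}
\end{equation}
This relation holds to all orders in $1/\ln\sigma$, and the disorder enters it only through $g$.

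\run{Unbroken supersymmetry}
For $\sigma=0$ and $E\to0^+$, under (C),
\[
N(E)=\frac{2g}{(\kappa-\ln E)^2+\pi^2}+O(E^\delta).
\]
This form is known for Gaussian white noise from the exact solution \cite{BCGL,GTT}. Here it holds for general disorder.

\subsection{The Gaussian case}

Let $\phi$ and $V$ be independent Gaussian white noises of strengths $g$ and $1$. Put $y=E/(2\sqrt{g\sigma})$ and $z=\I\sqrt{\sigma/4g^3}$. The exact IDoS of \cite{HT} is
\[
N=\frac g\pi\,\frac{e^{\pi\,\mathrm{Im}\,\mathsf a}}{|\mathsf U(\mathsf a,1,z)|^{2}},\qquad\mathsf a=\frac12+\I y-\frac z4,
\]
where $\mathsf U$ is the confluent hypergeometric function. Let $\digamma$ be the digamma function and $\mathbf C$ Euler's constant. At fixed $y$, up to a relative error $O(\sigma^\delta)$,
\[
|\mathsf U|^2\simeq\pi^{-1}\cosh(\pi y)\,\big|\ln z+\digamma(\tfrac12+\I y)+2\mathbf C\big|^2 .
\]
(The term $2\mathbf C$ is absent from the expansion written in \cite{HT}.) Since $\mathrm{Im}\,\digamma(\frac12+\I y)=\frac\pi2\tanh\pi y$, the exact IDoS has precisely the form (\ref{Ng}), with
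\[
F=\frac1{1+e^{-\pi E/\sqrt{g\sigma}}},\qquad\cL=\frac12\ln\frac{4g^3}\sigma-2\mathbf C-\mathrm{Re}\,\digamma(\tfrac12+\I y).
\]
This checks the form of Theorem~\ref{main}, and it shows that $X$ has a logistic law in this case.

It was observed in \cite{HT} that $\gamma$ has a minimum at a small positive energy, which was not computed there. By (\ref{Ng}), $2g/\gamma=\cL+\pi^2F^2/\cL+O(\sigma^\delta)$ for bounded $y$. The function $\cL$ decreases strictly with $|y|$, and near $y=0$ we have $\cL=\cL|_{y=0}-7\zeta(3)y^2+O(y^4)$ and $F=\frac12+\frac\pi2y+O(y^3)$. So in any fixed window $|y|\le y_0$, the minimum of $\gamma$ lies at
\[
E_{\min}=(1+o(1))\,\frac{\pi^3}{7\zeta(3)}\,\frac{\sqrt{g\sigma}}{\ln(1/\sigma)} .
\]

\subsection{Random hopping chain with diagonal disorder}

Consider the equation $-t_n\psi_{n+1}-t_{n-1}\psi_{n-1}+\sqrt\sigma V_n\psi_n=E\psi_n$. Let $(t_n)$ and $(V_n)$ be independent i.i.d.\ sequences, both nonconstant, with $t_n>0$. Assume that $\E(t^p+t^{-p}+|V|^p)<\infty$ for some $p>0$.

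Take $\rho=r$ and $e_n=\I(\sqrt\sigma V_n-E)/r$. The variables $x_n=\I t_n\psi_{n+1}/\psi_n$ and $w_n=t_n^2/x_n$ satisfy $x_n=w_{n-1}+\rho e_n$, so they stay in $\HH^\circ$. A cell of two sites has the matrix
\[
M=\begin{pmatrix}e^{-\xi/2}&0\\0&e^{\xi/2}\end{pmatrix}\begin{pmatrix}1&\rho B\\\rho A&1+\rho^2AB\end{pmatrix},\qquad e^{\xi/2}=\frac{t_1}{t_2},\quad B=e_1,\quad A=\frac{e_2}{t_1^2}.
\]
We take $W=\max(e^{|\xi|},1+|V_1|,(1+|V_2|)/t_1^2)$ and
\[
J=\ln(x_1/t_1)+\ln(x_2/t_2)+\ln(1+w_2)-\ln(1+w_0).
\]
This is continuous in $\rho$, equals $J_0$ at $\rho=0$, and is $O(1+\ln W)$. Conditions (M1)--(M4) follow as in section~\ref{s:ric}, with $s^2=8\,\mathrm{Var}(\ln t)$. Counting the sign changes of $\mathrm{Im}\,\psi$ gives $\Omega=2[\gamma-\I\pi(N-\frac12)]$, where $\gamma$ and $N$ are per site.

Let $X_1=Z[V_1]/Z[1]$ and $X_2=Z[V_2t_1^{-2}]/Z[t_1^{-2}]$, the second formed with $-\xi$. These are the energy shifts on the two sublattices. With $F_j=\PP(\sqrt\sigma X_j<E)$, Theorem~\ref{mat} gives
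\[
\gamma-\I\pi\big(N-\tfrac12\big)=\frac{2\,\mathrm{Var}(\ln t)}{\kappa'-\sum_{j=1,2}\E\ln|\sqrt\sigma X_j-E|+\I\pi(F_1+F_2-1)}+O(|\ln r|^{-3}).
\]
The real constant $\kappa'$ depends only on the law of $t$, and the error is $O(r^\delta)$ under (C). At $\sigma=0$ the leading terms are those of \cite{KV,DSS1,DSS2}.

More generally, conjugation by $\mathrm{diag}(\I,1)$ puts the real matrices of \cite{DSS2} in the form (\ref{M}), with imaginary $A$ and $B$. Theorem~\ref{mat} imposes no condition on their signs. It therefore gives the Lyapunov exponent at the critical points that are neither rotating nor confined, provided that (M2) holds. The choice $A=B=1$ recovers the result of \cite{GG,CGGH} for the Ising chain with exponential moments.

\section{Conclusion}

We have shown that weak breaking of supersymmetry is governed by one random variable, the energy shift $X$ of a localized zero mode. Its distribution function gives the shape of the rounded Dyson peak, and its logarithmic potential gives the energy dependence of the localization length. The rule of \cite{HT}, that the scalar noise acts as an energy of order $\sqrt{g\sigma}$, thus takes an exact form. In the supersymmetric formula for $\gamma-\I\pi N$, one replaces $\ln(-E-\I0)$ by $\E\ln(\sqrt\sigma X-E-\I0)$. Under Cram\'er's condition this substitution is correct to all logarithmic orders.

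Our errors are additive, so the theorem does not describe the far Lifshits tail, where $N$ is smaller than the error. We have also not treated a nonzero mean of $\phi$, correlations between cells as in \cite{KV}, or power-law tails of $\xi$ as in \cite{CGGH}.

\appendix

\section{Regularity of the variable $Y$}\label{a:reg}

Bounds like (\ref{reg}) are classical for a fixed law \cite{Gui}. We give a proof because we need uniformity in the parameter.

Let $g_j$ be the composition of the first $j$ block maps $y\mapsto e^{S_\tau}(y+D_\tau)$, the first block being outermost, and let $\Pi_j<1$ be its slope. Then $Y=\lim g_j(0)$. We can write $Y=g_j(Y^{(j)})$, where $Y^{(j)}$ is a copy of $Y$ independent of $g_j$. Both $|Y|$ and $|g_j(0)|$ are at most $Y^*=\sum_{i\ge1}\Pi_{i-1}D^{(i)}$, where $D^{(i)}$ is the variable $D$ of block $i$ and $\Pi_0=1$. By (\ref{mom}), $\E(Y^*)^\alpha<\infty$.

\run{Absence of atoms}
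Suppose that $Y$ has atoms. Those of maximal mass form a finite set. By stationarity, almost every block map sends this set onto itself. Block maps are strict contractions, so the set is a single point $y$, fixed by almost every block map.

On $\{\xi_1<0\}$ the block is a single cell, so $B_1+e^{\xi_1}y=y$ there. Given any other first cell, there is a positive probability that all later steps of the block are negative. The maps of these later steps are injective and fix $y$, so again $B_1+e^{\xi_1}y=y$. Thus $-y$ is a nonrandom fixed point of $v\mapsto e^{-\xi}(v+B)$, contrary to (M2).

Since $Y$ is almost surely continuous in the parameter, compactness and tightness now give $\PP(|Y-v|\le u)\to0$ as $u\to0$, uniformly in $v$ and in the parameter.

\run{H\"older bound}
The sequence $v_j=g_j^{-1}(v)$ is a Markov chain, and $v_j-Y^{(j)}=(v-Y)/\Pi_j$. By the previous step, $|v_j|\to\infty$ in probability, uniformly in $v$. From $|v|\le Y^*+\Pi_j|v_j|$ we get
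\[
\frac{1+|v|}{1+|v_j|}\le\min\Big(1+Y^*,\ \Pi_j+\frac{1+Y^*}{1+|v_j|}\Big).
\]
By uniform integrability, there is a $j$ such that $\E(1+|v_j|)^{-\alpha}\le\frac12(1+|v|)^{-\alpha}$ for all $v$. The Markov property gives $\E(1+|v_{nj}|)^{-\alpha}\le2^{-n}$. Therefore
\begin{align*}
\PP(|Y-v|\le u)&\le\PP(\Pi_{nj}<u)+\PP(|v_{nj}-Y^{(nj)}|\le1)\\
&\le u^\alpha(\E D^\alpha)^{nj}+2^{-n}\,\E(2+|Y|)^\alpha .
\end{align*}
Taking for $n$ the integer part of a small multiple of $\ln(1/u)$ proves (\ref{reg}).

\section{A renewal estimate}\label{a:ren}

We prove (\ref{ren}). The polynomial $Q_f$ satisfies $Q_f(t)-\E Q_f(t-S_+)=f^1t+f^0$. Put
\[
\tilde f(t)=f(t)-Q_f(t_+)+\E\,Q_f((t-S_+)_+).
\]
By the exponential tail of $S_+$, this function has zero asymptote and $\|\tilde f\|\le C\|f\|$. The renewal equation gives $U*f(t)=Q_f(t_+)+U*\tilde f(t)$. The last term is $O(\|f\|)$, because $U$ gives bounded mass to unit intervals. This is (\ref{ren}).

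Under (C), the factorization (\ref{WH}) shows that $\liminf_{|\theta|\to\infty}|1-\E e^{\I\theta S_+}|>0$. For a law with this property and an exponential moment, Stone's theorem \cite{Sto} states that
\[
\Delta(y):=U(-\infty,y]-\frac ym-\frac{m_2}{2m^2}=O(e^{-\delta_0y})\quad\text{as }y\to\infty
\]
for some $\delta_0>0$. We may take $\delta_0\le\eta/4$. The bound then holds for all real $y$, since $\Delta$ grows only linearly at $-\infty$.

Let $\tilde f_u$ be a mollification of $\tilde f$ at scale $u\le1$. It has the same integral as $\tilde f$, and
\[
|\tilde f-\tilde f_u|(x)\le C\|f\|u^{\eta/4}e^{-\eta|x|/4},\qquad|\tilde f_u'(x)|\le C\|f\|u^{-1}e^{-\eta|x|/2}.
\]
Integration by parts gives $U*\tilde f_u(t)-\frac1m\int\tilde f=\int\tilde f_u'(t-y)\Delta(y)\,\dd y$. With $c_f=\frac1m\int\tilde f$, we obtain
\[
|U*\tilde f(t)-c_f|\le C\|f\|\,(u^{\eta/4}+u^{-1}e^{-\delta_0t}).
\]
For $t\ge0$, the choice $u=e^{-\delta_0t/2}$ gives the refinement stated after (\ref{ren}). For $t<0$ that refinement already follows from (\ref{ren}), because $1+t^2\le Ce^{-\delta t}$.

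\section{A gradient estimate}\label{a:grad}

The following lemma is what allows us to drop (C), and in particular to include lattice laws.

\begin{lemma}\label{grad}
Let $\varphi$ be a bounded measurable function with $|\E\varphi(t-\xi)-\varphi(t)|\le Ct^{-2}$ for $t\ge1$. Then $q(t)=\E[\xi\varphi(t-\xi)]$ is $O(1/t)$ for $t\ge1$.
\end{lemma}

\begin{proof}
Let $q^*(t)=\sup_{x\ge t}|q(x)|$, which is bounded. Fix $t\ge2$ and put $\tilde\varphi(x)=\vartheta_1(x/t)\varphi(x)$. Here $\vartheta_1$ is smooth, vanishes on $(-\infty,\frac12]$ and equals $1$ on $[\frac34,\infty)$. By Taylor's formula, $\epsilon(x)=\E\tilde\varphi(x-\xi)-\tilde\varphi(x)$ satisfies
\[
\sup|\epsilon|\le C\big(t^{-2}+q^*(t/2)/t\big).
\]
For $x\ge t$ and any $n\ge1$,
\[
q(x)+O(1/t)=\E[\xi_1\tilde\varphi(x-S_1)]=\E[\xi_1\tilde\varphi(x-S_n)]-\sum_{k=1}^{n-1}\E[\xi_1\epsilon(x-S_k)].
\]
Since $\E[\xi_1|S_k]=S_k/k$, we have $|\E[\xi_1f(S_k)]|\le s\,k^{-1/2}\sup|f|$ for every bounded $f$. Hence
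\[
q^*(t)\le C/t+Cn^{-1/2}+C\sqrt n\,\big(t^{-2}+q^*(t/2)/t\big).
\]
Take $n=\lceil\theta^2t^2\rceil$ with $\theta$ small and fixed. For large $t$ this gives $q^*(t)\le C'/t+\frac14q^*(t/2)$. Iterating over dyadic scales shows that $t\,q^*(t)$ is bounded.
\end{proof}

\end{document}
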